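\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\title{Sharp and uniform independence of $\ell$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\def\Ff{\mathbb{F}}
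\def\Qq{\mathbb{Q}}
\def\Zz{\mathbb{Z}}
\def\Cc{\mathbb{C}}
\def\Gg{\mathbb{G}}

\begin{document}
\parindent0em
\parskip1em
\maketitle

\begin{abstract}
Let $K$ be a finitely generated field of characteristic zero. By theorems of Serre and of Gajda and Petersen, the $\ell$-adic representations on the $q$-th cohomology of a separated $K$-scheme of finite type become independent over some finite extension of $K$. We show that the smallest field over which the adelic image is open in the product of the $\ell$-adic images is a finite abelian extension of the field over which the monodromy groups become connected. Each large prime contributes an extension of degree at most $C(n)(q+1)^{\lfloor n/2\rfloor}$, where $n$ is the rank. The same holds for summands cut out by correspondences, and for these the exponent is optimal. The total degree is unbounded, even for abelian fourfolds. For smooth projective varieties with good reduction over a fixed base and bounded Betti number, one finite extension serves for all of them.
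\end{abstract}

\section{Introduction}

Let $K$ be a field with absolute Galois group $\Gal_K$. For each prime number $\ell$ let $\rho_\ell$ be a continuous homomorphism from $\Gal_K$ to a profinite group, and let $\rho$ be the product of the $\rho_\ell$. If $E/K$ is finite, then the family $(\rho_\ell)$ is called {\em independent over $E$} if
$$\rho(\Gal_E)=\prod_\ell\rho_\ell(\Gal_E).$$
We call it {\em open over $E$} if the left side is an open subgroup of the right side. This is condition (RO) of Serre \cite[\S1]{serre}. An open subgroup of the product contains an open subgroup which is itself a product. Hence a family which is open over $E$ is independent over a finite extension of $E$. Let $K_\ell$ be the fixed field of $\ker(\rho_\ell)$. The failure of independence at $\ell$ is measured by the {\em entanglement field}
$$D_\ell:=K_\ell\cap\prod_{p\neq\ell}K_p,$$
where the product denotes the compositum.

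From now on $K$ is finitely generated over $\Qq$, with algebraic closure $\wt K$. A {\em cohomological family of degree $q$} is a family $(V_\ell)$ of representations of $\Gal_K$ of one of the following forms, with $d\in\Zz$ arbitrary.
\begin{enumerate}
\item[(i)] $V_\ell=\Hrm^q(X_{\wt K},\Qq_\ell)(d)$ or $V_\ell=\Hrm^q_{\mathrm c}(X_{\wt K},\Qq_\ell)(d)$, where $X/K$ is separated and of finite type.
\item[(ii)] $V_\ell=e\Hrm^q(X_{\wt K},\Qq_\ell)(d)$, where $X/K$ is a smooth projective variety and $e$ is an algebraic self-correspondence of $X$ over $K$, with rational coefficients, acting as an idempotent on $\Hrm^q$.
\end{enumerate}
Families of the form (ii) will be called {\em pure}; the case $e=1$ is included. The {\em rank} $\dim V_\ell$ does not depend on $\ell$, by comparison with singular cohomology. The following result is due to Serre \cite{serre} for number fields and to Gajda and Petersen \cite[Theorem 1.1]{gp} in general.

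{\em Every family of the form (i) is independent over some finite extension of $K$.}

It was extended to geometric Galois groups in any characteristic by B\"ockle, Gajda and Petersen \cite{bgp} and by Cadoret and Tamagawa \cite{ct}. Petersen \cite{petersen} obtained a stronger, group theoretical, form of independence over certain infinite extensions. In these theorems the finite extension depends on $X$ and is left unspecified. The present paper deals with the next question.

{\em Which extension of $K$ is needed, how large is it, and how does it depend on $X$?}

There is one evident obstruction. The {\em monodromy group} of $V_\ell$ is the Zariski closure of the image of $\Gal_K$. Let $K_\ell^\conn\subset K_\ell$ be the finite extension of $K$ which corresponds to its group of components. Only finitely many fields arise in this way (Lemma \ref{conn}). Let $K^\conn$ be the compositum of those which arise for infinitely many $\ell$. It is the smallest field over which almost all the monodromy groups are connected, and the family can only be open over fields containing it. Our main theorem describes the remaining obstruction.

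\begin{thm}\label{main1}
Let $K$ be a finitely generated extension of $\Qq$, and let $(V_\ell)$ be a cohomological family over $K$ of degree $q$ and rank at most $n$.
\begin{enumerate}
\item[a)] For almost all $\ell$ the field $D_\ell$ is an abelian extension of $K_\ell^\conn$, and
$$[D_\ell:K_\ell^\conn]\le (2n+2)^{2n+2}\,(q+1)^{\lfloor n/2\rfloor}.$$
\item[b)] There is a finite Galois extension $K^\op/K$ such that the family is open over a finite extension $E/K$ if and only if $E\supset K^\op$. For every sufficiently large $\ell_0$ it is the compositum of the $D_\ell$ with $\ell>\ell_0$. It is an abelian extension of $K^\conn$ whose exponent is bounded in terms of $n$ and $q$.
\end{enumerate}
\end{thm}

The bounds do not depend on $K$, $X$ or $d$. For pure families one also has $[K^\conn:K]\le|\GL_n(\Zz/15)|$. Theorem \ref{main1} contains the theorem of Gajda and Petersen. Its proof assumes neither semisimplicity nor, in case (i), that the Frobenius polynomials of $V_\ell$ are independent of $\ell$.

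Our second theorem chooses the extension before the variety. A {\em model} of $K$ is an integral separated scheme $S$, smooth and of finite type over $\Zz$, with function field $K$. A pure family has {\em good reduction over $S$} if $X$ extends to a smooth projective $S$-scheme.

\begin{thm}\label{main2}
Let $S$ be a model of $K$ and let $n\ge1$.
\begin{enumerate}
\item[a)] There is a finite extension $E/K$, depending only on $S$ and $n$, over which every pure family of rank at most $n$ with good reduction over $S$ is open. The degree $q$, the twist $d$ and the dimension of $X$ are arbitrary.
\item[b)] Fix $q_0$, and let $\mathcal K_\ell$ be the compositum of the fields $K_\ell$ of all these families of degree $q\le q_0$. There is a finite extension $E'/K$ such that the fields $E'\mathcal K_\ell$ are linearly disjoint over $E'$. In particular all these families are independent over $E'$.
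\end{enumerate}
\end{thm}

The sum of the Betti numbers of a smooth projective variety bounds its dimension. Hence b) gives one field of independence for the whole cohomology of all smooth projective $S$-schemes for which that sum is bounded. We do not know whether b) holds without a bound on $q$.

The Tate modules of an abelian variety $A$ form the pure family $\Hrm^1(A^\vee_{\wt K},\Qq_\ell)(1)$. Theorem \ref{main1} and Lemma \ref{conn} therefore have the following consequence.

\begin{coro}\label{av}
Let $A/K$ be an abelian variety of dimension $g$. Its Tate modules are open over a finite abelian extension of $K(A[15])$ of exponent bounded in terms of $g$. For almost all $\ell$, the degree of $K(A[\ell^\infty])\cap\prod_{p\ne\ell}K(A[p^\infty])$ over $K$ is bounded in terms of $g$.
\end{coro}

It is natural to hope that $K^\op=K^\conn$, or at least that $[K^\op:K^\conn]$ is bounded in terms of $n$ and $q$. Both statements are false, and the exponent $\lfloor n/2\rfloor$ in Theorem \ref{main1} cannot be lowered. This follows from the next theorem, which is proved in the appendix.

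\begin{thm}\label{main3}
\begin{enumerate}
\item[a)] For every $r\ge1$ and every odd prime $q>r$ there are a number field $K$ and a pure family over $K$ of rank $2r$ and degree $q$ such that $[D_\ell:K]\ge q^r$ for infinitely many $\ell$.
\item[b)] For every $t\ge1$ there are a number field $K$ and a product of four elliptic curves over $K$ whose Tate modules satisfy $[K^\op:K]\ge2^{t-7}$.
\end{enumerate}
\end{thm}

The examples in a) use a nontrivial idempotent $e$. The exceptional primes in Theorem \ref{main1} cannot be avoided either: Brau and Jones \cite{bj} found elliptic curves over $\Qq$ without complex multiplication for which $D_2$ is not abelian. We give no effective bound for these primes.

The closest earlier work is the following. Section \ref{secjordan} adapts the use of the Katz--Lang theorem in \cite[Section 2]{gp}, and Section \ref{seccrit} refines the argument of \cite[\S8]{serre}. The idea of combining Nori's theory with tame inertia weights is due to Serre and was developed by Wintenberger \cite{wint} and Hui \cite{hui}. For smooth projective varieties over number fields, the commutativity in Proposition \ref{abelian} appears after an unspecified finite extension in \cite[Section 2]{petersen}, and over $K^\conn$ it can be deduced from the comparison of component groups by Dai and Hui \cite{dh}. For abelian varieties over number fields, Zywina \cite{zywina} bounds the index of the $\ell$-adic image in its monodromy group in terms of $g$ for large $\ell$. That result rests on the theorems of Faltings and of Masser and W\"ustholz, and is close to the second assertion of Corollary \ref{av}. The lattice computation in Proposition \ref{degree} is in the spirit of Ribet's work \cite{ribet} on complex multiplication.

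\begin{center}{\bf Notation and Preliminaries}\end{center}

``Almost all'' means all but finitely many. If a prime $\ell$ is understood and $G$ is a profinite group, then $G^+$ is the closed normal subgroup generated by the $\ell$-Sylow subgroups of $G$. The composition factors of $G$ are those of its finite continuous quotients. For an $\ell$-adic representation $V$ we write $V^\sss$ for its semisimplification and $\ol V$ for the semisimplified reduction modulo $\ell$ of a stable lattice. A profinite group which acts trivially on $\ol V$ acts on $V$ through a pro-$\ell$ group.

Let $S$ be a model of $K$, and let $S'$ be $S_\Qq$ or a nonempty open subscheme of $S$. A Galois extension of $K$, or a representation of $\Gal_K$, is {\em unramified along $S'$} if $\Gal_K$ acts on it through $\pi_1(S')$. Equivalently, the inertia groups at all points of $S'$ act trivially. We write $\Fr_x$ for a geometric Frobenius element at a closed point $x\in S$. By Chebotarev's theorem these elements are dense in $\pi_1(S)$. A family $(V_\ell)$ is {\em compatible on $S$} if each $V_\ell$ is unramified along $S[1/\ell]$ and, for every $x$, the characteristic polynomial of $\Fr_x$ on $V_\ell$ has rational coefficients and is independent of $\ell\neq\mathrm{char}(x)$.

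A {\em base point} of $S$ consists of a closed point $P\in S_\Qq$, with residue field $k$, and a finite set $T$ of finite places of $k$ such that $P$ extends to a morphism $\Spec(\OO_{k,T})\to S$. It gives a homomorphism $\Gal_k\to\pi_1(S_\Qq)$, defined up to conjugation. For a finite place $v$ of $k$, let $I_v\subset\Gal_k$ be an inertia group. If $v\notin T$, then $I_v$ has trivial image in $\pi_1(S)$, and also in $\pi_1(S[1/\ell])$ when $v\nmid\ell$. Reciprocity maps send uniformizers to geometric Frobenius elements.

\section{Jordan extensions with bounded inertia}\label{secjordan}

A finite group is called {\em $J$-Jordan} if it has an abelian normal subgroup of index at most $J$. The following proposition supplies all the finiteness that we need.

\begin{prop}\label{finite}
Let $S$ be a model of $K$ with a base point $(P,T)$, and let $N,J\ge1$. There is a finite Galois extension $M/K$ with the following property. Suppose that a continuous surjection from $\pi_1(S_\Qq)$ to a $J$-Jordan group kills $I_v$ for $v\notin T$, and kills $\sigma^N$ for $\sigma\in I_v$, $v\in T$. Then it factors through $\Gal(M/K)$.
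\end{prop}

{\em Proof.} Let $\Pi$ be the largest profinite quotient of $\pi_1(S_\Qq)$ in which these elements are trivial. The images of the geometric fundamental group and of $\Gal_k$ generate an open subgroup $\Pi'$ of $\Pi$. The geometric fundamental group is topologically finitely generated, and $\Gal_k\to\Pi$ is unramified outside $T$. By the Hermite--Minkowski theorem, $\Pi'$ has only finitely many continuous homomorphisms to a given finite group. Hence $\Pi'$, and therefore $\Pi$, has only finitely many open subgroups of each index.

Let $\Pi_1$ be the intersection of the open subgroups of $\Pi$ of index at most $J$. It is open and normal. It corresponds to a finite \'etale cover $S_1$ of $S_\Qq$, which is geometrically connected over a number field $\kappa$. Let $\Gal_{k'}$ be the preimage of $\Pi_1$ in $\Gal_k$. The kernel of $\pi_1(S_1)^{\rm ab}\to\Gal_\kappa^{\rm ab}$ is finite by Katz and Lang \cite[Theorem 1]{katzlang}. So the image of $\Gal_{k'}$ in $\Pi_1^{\rm ab}$ has finite index. This image is the group of an abelian extension of $k'$ which is unramified outside $T$ and whose inertia groups are killed by $N$. It is finite by class field theory. Thus $\Pi/\ol{[\Pi_1,\Pi_1]}$ is finite, and we take for $M$ the corresponding field.\hfill$\Box$

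Since a group of order at most $J$ is $J$-Jordan and is killed by $J!$, we recover a known fact (cf. \cite{hh}).

\begin{coro}\label{small}
Only finitely many Galois extensions of $K$ of given degree are unramified along $S$.
\end{coro}

\section{Linear groups over $\Ff_\ell$}\label{secgroups}

Fix $n\ge1$. We recall three results. They involve constants $J(n)$ and $c(n)$. We put $m:=n!\,J(n)!$ and take $c(n)\ge\max(m,3)$.

\begin{enumerate}
\item[(F1)] If a quotient of a finite subgroup of $\GL_n(\ol\Ff_\ell)$ has order prime to $\ell$, then it is $J(n)$-Jordan \cite[Th\'eor\`eme 3$'$]{serre}.
\item[(F2)] Let $\ell>c(n)$ and $\Gamma\subset\GL_n(\Ff_\ell)$. Let $\bS$ be the connected algebraic $\Ff_\ell$-group generated by the groups $t\mapsto u^t$, for $u\in\Gamma$ unipotent. Then $\Gamma^+=\bS(\Ff_\ell)^+$ \cite[Theorem B]{nori}.
\item[(F3)] For $\ell\ge5$ let $\Sigma_\ell$ consist of $\Zz/\ell$ and the finite simple groups of Lie type in characteristic $\ell$. The classes $\Sigma_\ell$ are pairwise disjoint \cite[Th\'eor\`eme 5]{serre}.
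\end{enumerate}

In (F2) the group $\Gamma$ normalizes $\bS$, and $\bS$ and $\Gamma^+$ have the same invariant subspaces in $\ol\Ff_\ell^{\,n}$. If $\Gamma$ acts semisimply, then so do $\Gamma^+$ and $\bS$, so $\bS$ is a semisimple group. In that case $\Gamma^+$ is the image of $\bS^{\rm sc}(\Ff_\ell)$, where $\bS^{\rm sc}$ is the simply connected cover \cite[12.4, 12.6]{steinberg}. The center of $\bS^{\rm sc}$ has order at most $2^n$, and hence $[\bS(\Ff_\ell):\Gamma^+]\le2^n$. Semisimplification changes $\Gamma$ only by a normal $\ell$-subgroup. Consequently:
\begin{enumerate}
\item[(F4)] If $\ell>c(n)$ and $\Gamma\subset\GL_n(\Ff_\ell)$, then every composition factor of $\Gamma^+$ lies in $\Sigma_\ell$ or has order at most $2^n$.
\end{enumerate}

We call $g\in\GL_n(\Ff_\ell)$ {\em neat} if no quotient of two eigenvalues of $g$ is an $m$-th root of unity different from $1$. Unipotent elements are neat.

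\begin{lemm}\label{neat}
Let $\ell>c(n)$. Let $\Gamma\subset\GL_n(\Ff_\ell)$ act semisimply and be generated by neat elements.
\begin{enumerate}
\item[a)] The group $\Gamma/\Gamma^+$ is abelian.
\item[b)] The determinants of the simple constituents of the $\Gamma$-module $\ol\Ff_\ell^{\,n}$ generate a subgroup of index at most $(2n)^n$ in $\mathrm{Hom}(\Gamma/\Gamma^+,\ol\Ff_\ell^\times)$.
\end{enumerate}
\end{lemm}

{\em Proof.} We identify algebraic groups with their $\ol\Ff_\ell$-points. Let $g\in\Gamma$ be neat. It normalizes a Borel subgroup $\mathbf B$ of $\bS$ \cite[7.2]{steinberg}. Since $\ell>\max(n,3)$, the simple coroots give a basis of $\mathrm{Lie}(\mathbf B/\mathbf B_u)$, and $g$ permutes this basis. If the permutation were nontrivial, it would have an eigenvalue $\zeta\ne1$ with $\zeta^{n!}=1$. But $\mathrm{Lie}(\mathbf B/\mathbf B_u)$ is a subquotient of $\mf{gl}_n$, so $\zeta$ would be a quotient of two eigenvalues of $g$. Hence the permutation is trivial and $g$ acts on $\bS$ by an inner automorphism. It follows that every $g\in\Gamma$ can be written as
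$$g=sz,\qquad s\in\bS,\quad z\in Z,$$
where $Z$ is the centralizer of $\bS$ in $\Gamma\bS$. The group $Z$ is an extension of a quotient of $\Gamma/\Gamma^+$ by the center of $\bS$. It is therefore finite of order prime to $\ell$. By (F1), the $m$-th powers of any two elements of $Z$ commute.

Write $\ol\Ff_\ell^{\,n}=\bigoplus V_i\otimes W_i$, where the $V_i$ are the distinct simple $\bS$-modules which occur. Then $z\in Z$ acts through diagonalizable automorphisms $z_i$ of the $W_i$. Suppose $g=sz$ is neat. A quotient of two eigenvalues of $z_i$ is a quotient of two eigenvalues of $g$. So distinct eigenvalues of $z_i$ have distinct $m$-th powers, and $z_i$ is a polynomial in $z_i^m$. Hence the elements $z$ which arise from neat elements commute with each other. They generate $Z$, because the center of $\bS$ arises from $g=1$. Thus $Z$ is abelian.

For $g=sz$ and $g'=s'z'$ in $\Gamma$ we get $[g,g']=[s,s']$. The images of $s$ and $s'$ in the adjoint group are $\Ff_\ell$-rational, since they are the automorphisms induced by $g$ and $g'$. The commutator map of $\bS$ factors through an $\Ff_\ell$-morphism $\bS^{\rm ad}\times\bS^{\rm ad}\to\bS^{\rm sc}$. So $[g,g']$ lies in the image $\Gamma^+$ of $\bS^{\rm sc}(\Ff_\ell)$. This proves a).

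Decompose each $W_i$ into $Z$-stable lines $L$. The $V_i\otimes L$ are the simple constituents for $\Gamma$, and $\det(sz\,|\,V_i\otimes L)=(z|L)^{\dim V_i}$. If all these determinants are $1$, then there are at most $n^n$ possibilities for $z$. Their common kernel is therefore contained in at most $n^n$ cosets of $\Gamma\cap\bS$. As $[\Gamma\cap\bS:\Gamma^+]\le2^n$, part b) follows by duality.\hfill$\Box$

\section{An openness criterion}\label{seccrit}

Let $S$ be a model of $K$ and let $n\ge1$. For every $\ell$ let $K_\ell/K$ be a Galois extension which is unramified along $S[1/\ell]$. Assume that $G_\ell:=\Gal(K_\ell/K)$ is an extension of a subgroup of $\GL_n(\Ff_\ell)$ by a pro-$\ell$ group. We do not require $G_\ell$ to be an $\ell$-adic Lie group; this will matter for Theorem \ref{main2}. Let $F_\ell$ be the largest Galois extension of $K$ in $K_\ell$ which has degree prime to $\ell$ and is unramified along all of $S$. It is finite over $K$.

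\begin{thm}\label{crit}
Assume that all $F_\ell$ lie in one finite extension of $K$. Let $K^\op$ be the compositum of the fields which are equal to $F_\ell$ for infinitely many $\ell$.
\begin{enumerate}
\item[a)] For almost all $\ell$ we have $D_\ell=F_\ell\subset K^\op$.
\item[b)] The family $(\Gal_K\to G_\ell)$ is open over a finite extension $E/K$ if and only if $E\supset K^\op$.
\end{enumerate}
\end{thm}

{\em Proof.} Let $G$ be the image of $\Gal_K$ in $\prod G_\ell$. View $G_\ell$ as a factor of the product and put $R_\ell:=G\cap G_\ell$. Then $R_\ell=\Gal(K_\ell/D_\ell)$. Let $A_\ell$ be the closed normal subgroup of $G_\ell$ generated by the inertia groups at the points of $S$ of characteristic $\ell$. Then $\Gal(K_\ell/F_\ell)=G_\ell^+A_\ell$. These inertia groups act trivially on $K_p$ for $p\ne\ell$. Hence $A_\ell\subset R_\ell$ and $\prod_p A_p\subset G$.

By (F4) and the assumption, there is a constant $B$ such that for every $p$ each composition factor of $G_p/A_p$ has order at most $B$, or else $p\ge5$ and the factor lies in $\Sigma_p$. Now $G_\ell/R_\ell$ is a quotient of $G_\ell/A_\ell$. It is also a quotient of the image of $G$ in $\prod_{p\ne\ell}G_p/A_p$. Indeed, if $g\in G$ has $g_p\in A_p$ for all $p\neq\ell$, then $g_\ell\in R_\ell$, because $\prod_{p\ne\ell}A_p\subset G$. That image surjects onto each $G_p/A_p$, so each of its composition factors belongs to one of these groups. By (F3), all composition factors of $G_\ell/R_\ell$ have order at most $B$. For $\ell>B$ it follows that $G_\ell^+\subset R_\ell$, and so $D_\ell\subset F_\ell$. Conversely, for almost all $\ell$ the field $F_\ell$ equals $F_p$ for infinitely many $p$. It then lies in $D_\ell$ and in $K^\op$. This proves a).

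Let $G_E$ and $G_{\ell,E}$ be the images of $\Gal_E$ in $G$ and $G_\ell$. If the family is open over $E$, then $G_{\ell,E}\subset R_\ell$ for almost all $\ell$. This means $D_\ell\subset E$, and a) gives $K^\op\subset E$.

Suppose conversely that $K^\op\subset E$. By a) we have $G_{\ell,E}\subset R_\ell$ for almost all $\ell$. The group $G_E$ is open in $G\supset\prod R_\ell$, so it contains $\prod_{\ell>\ell_0}R_\ell$ for large $\ell_0$. Thus, for large $\ell_0$,
$$G_E=G'\times\prod_{\ell>\ell_0}G_{\ell,E},$$
where $G'$ is the image of $\Gal_E$ in $\prod_{\ell\le\ell_0}G_{\ell,E}$. Each $G_\ell$ has an open pro-$\ell$ subgroup. So an open subgroup of $G'$ lies in a product of pro-$\ell$ groups for distinct primes $\ell$, and hence is the product of its projections. These are open in the $G_{\ell,E}$. Therefore $G'$ is open in $\prod_{\ell\le\ell_0}G_{\ell,E}$.\hfill$\Box$

\section{Geometric families}\label{secgeom}

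We first isolate the properties of cohomological families which will be used. Then we determine the structure of the fields $F_\ell$.

\begin{defi}\label{geomdef}
A family $(V_\ell)$ of $\ell$-adic representations of $\Gal_K$ of constant rank is {\em geometric of level $w\ge1$} if there are a model $S$, finitely many smooth projective $S$-schemes $Y_i$, and integers $q_i\ge0$ and $d_i$ with $q_i+|d_i|\le w$, such that the following holds for all $\ell$.
\begin{enumerate}
\item[(G1)] $V_\ell$ is unramified along $S[1/\ell]$.
\item[(G2)] $V_\ell^\sss$ is a direct summand of $W_\ell^\sss$, where $W_\ell:=\bigoplus_i\Hrm^{q_i}(Y_{i,\wt K},\Qq_\ell)(d_i)$.
\item[(G3)] The part $V_{\ell,j}$ of weight $j$ of $V_\ell^\sss$ satisfies $V_{\ell,j}^\vee\cong V_{\ell,j}(j)$.
\end{enumerate}
\end{defi}

By Deligne \cite{weil}, the family $(W_\ell)$ is compatible on $S$ and its $i$-th summand has weight $q_i-2d_i$. So (G3) makes sense, and only weights with $|j|\le2w$ occur. Sums, tensor products, duals and Tate twists of geometric families are geometric, by the K\"unneth formula and Poincar\'e duality. Restriction to a finite extension of $K$ preserves the notion and the level.

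\begin{prop}\label{cohgeom}
A cohomological family of degree $q$ with $d=0$ is geometric of level $q+1$. A pure family with good reduction over $S$ is geometric with the model $S$, and it is compatible on $S$.
\end{prop}

{\em Proof.} In case (i), property (G1) is the uniform generic constructibility theorem of Katz and Laumon \cite[3.1.2, 3.3.2]{katzlaumon}. The groups $\Hrm^q$ and $\Hrm^q_{\rm c}$ are computed by weight spectral sequences, obtained from proper hypercoverings and normal crossings compactifications over $K$ (cf. \cite[8.1]{hodge}, \cite{gs}). In $\ell$-adic cohomology they are Galois equivariant. An $E_1$-term of total degree $q$ is a sum of spaces $\Hrm^a(Y_{\wt K},\Qq_\ell)(-b)$ of one weight $j=a+2b$, with $Y$ smooth projective, $a,b\ge0$ and $a+b\le q$. The first differentials are sums of pull-backs and Gysin maps, with signs. The later ones vanish for reasons of weight. After repeating summands and shrinking $S$ we obtain (G2).

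Choose ample classes on the varieties $Y$ and an embedding $\wt K\to\Cc$. The Lefschetz decomposition gives a Galois equivariant pairing on the $E_1$-term with values in $\Qq_\ell(-j)$, which comes from a polarization of the corresponding rational Hodge structure. The kernel and the image of the differential come from sub-Hodge structures. So the pairing is nondegenerate on both, and (G3) follows.

In case (ii), properties (G1) and (G2) are clear, and (G3) follows from the same argument applied to the image of $e$. As $S$ is regular, $e$ specializes to a correspondence on the fibre over any closed point $x$, compatibly with its action on cohomology (cf. \cite[20.3]{fulton}). On a smooth projective variety over a finite field, the characteristic polynomial of a correspondence on $\Hrm^q$ is rational and independent of $\ell$, by Katz and Messing \cite[Theorem 2]{km}. Apply this to $e\circ\Fr_x$.\hfill$\Box$

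Part a) of the next lemma is a standard argument of Serre (cf. \cite{lp}).

\begin{lemm}\label{conn}
\begin{enumerate}
\item[a)] If $(V_\ell)$ is compatible, then all $K_\ell^\conn$ lie in the field cut out by $\ol V_3$ and $\ol V_5$.
\item[b)] If $(V_\ell)$ is geometric, then all $K_\ell^\conn$ lie in one finite extension of $K$.
\item[c)] If $(V_\ell)$ is geometric, then passing from $V_\ell$ to $V_\ell\oplus\Qq_\ell(1)$ replaces $K_\ell^\conn$ by an extension of degree at most $2$.
\end{enumerate}
\end{lemm}

{\em Proof.} a) Over that field, the Frobenius eigenvalues at a closed point of characteristic prime to $15\ell$ are congruent to $1$ modulo all primes above $3$ and above $5$. So the group they generate is torsion free. The Zariski closure of the group generated by such a Frobenius element is therefore connected. Now use the density of these elements.

b) The monodromy group of $V_\ell$ is an extension of that of $V_\ell^\sss$ by a unipotent group, which is connected. The monodromy group of $V_\ell^\sss$ is a quotient of that of $W_\ell$. Apply a) to $(W_\ell)$.

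c) We may assume that $K=K_\ell^\conn$ and that $V_\ell$ is semisimple. Let $\bG$ be the monodromy group of $V_\ell\oplus\Qq_\ell(1)$ over $\ol\Qq_\ell$, and let $Z\subset\Gg_m$ be the kernel of its action on $V_\ell$. Then $\bG=Z\bG^\circ$. Let $\nu$ be the cocharacter for which $\nu(t)$ acts by $t^j$ in weight $j$. Every multiplicative relation between the eigenvalues of a Frobenius element gives, on taking absolute values, the same linear relation between their weights. Hence $\nu$ takes values in $\bG^\circ$. If $z\in Z$, then (G3) shows that $z^j=1$ whenever $V_{\ell,j}\neq0$. As $\Qq_\ell(1)$ has weight $-2$, we get $z^{-2}=\nu(z)\in\bG^\circ$. So $\bG/\bG^\circ$ is a quotient of $Z/Z^2$, which has order at most $2$.\hfill$\Box$

We call $\ell$ a {\em connected prime} of a family if $K_\ell^\conn=K$. The following lemma transfers connectedness to the reductions. It uses only the compatibility of the larger family $(W_\ell)$.

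\begin{lemm}\label{lift}
Let $(V_\ell)$ be geometric, let $M/K$ be a finite Galois extension and let $N\ge1$. For almost all connected primes $\ell$, every $h\in\Gal(M/K)$ has a lift to $\Gal_K$ which has no eigenvalue in $\mu_N\smallsetminus\{1\}$ on $\ol V_\ell$.
\end{lemm}

{\em Proof.} Enlarge $M$ so that all monodromy groups of $(W_\ell)$ are connected over $M$. Shrink $S$ so that $M$ is unramified along $S$. Fix $h$. For an endomorphism $g$ of a vector space $U$, let $\nu(g,U)$ be the number of its eigenvalues in $\mu_N\smallsetminus\{1\}$, counted with multiplicity. The number $\nu(\Fr_x,W_\ell)$ does not depend on $\ell\ne\mathrm{char}(x)$. Among all Frobenius elements which restrict to $h$, choose one, $\sigma=\Fr_x$, for which it is minimal.

Let $\ell\neq\mathrm{char}(x)$ be a connected prime, and write $W_\ell^\sss=V_\ell^\sss\oplus V'$. Let $\mathbf C$ be the Zariski closure in $\GL(W_\ell^\sss)$ of the image of the set of lifts of $h$. It is one component of the monodromy group, so it is irreducible. The functions $\nu(\cdot,V_\ell^\sss)$ and $\nu(\cdot,V')$ are upper semicontinuous on $\mathbf C$. Hence both are minimal on a dense open subset. By Chebotarev's theorem this subset contains the image of a Frobenius element restricting to $h$. By the choice of $\sigma$, the sum of the two functions at $\sigma$ is at most the sum of their minima. Thus both are minimal at $\sigma$. Since $\ell$ is connected, $\mathbf C$ maps onto the whole monodromy group of $V_\ell^\sss$, which contains the identity. It follows that $\nu(\sigma,V_\ell^\sss)=0$.

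The eigenvalues of $\sigma$ on $V_\ell$ are roots of one rational polynomial, independent of $\ell$. For almost all $\ell$, such a root is congruent to an element of $\mu_N$ modulo a prime above $\ell$ only if it is equal to that element. So $\sigma$ is the required lift.\hfill$\Box$

For the rest of this section let $(V_\ell)$ be geometric of level $w$ and rank $n\geq1$, with model $S$, and fix a base point $(P,T)$ with residue field $k$. Let $\Gamma_\ell$ be the image of $\Gal_K$ in $\GL(\ol V_\ell)$. The fields $K_\ell$ satisfy the standing assumptions of Section \ref{seccrit}, and $\Gal(F_\ell/K)$ is a quotient of $\Gamma_\ell/\Gamma_\ell^+$. As a representation of $\Gal_k$, the space $W_\ell$ is given by the cohomology of the fibres of the $Y_i$ at $P$. Two known theorems about these fibres give the following.
\begin{enumerate}
\item[(I1)] There is an $N\ge1$ such that $\sigma^N$ is unipotent on $V_\ell$ whenever $\sigma\in I_v$, $v\in T$ and $v\nmid\ell$ (Berthelot, using de Jong's alterations, \cite[6.3.2]{berthelot}).
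\item[(I2)] For almost all $\ell$ and all $v\mid\ell$, the characters of $I_v$ which occur as composition factors of $\ol V_\ell\otimes\ol\Ff_\ell$ have the form
$$\theta_h^{\,c_0+c_1\ell+\cdots+c_{h-1}\ell^{h-1}}\qquad\text{with }|c_i|\le w.$$
Here $\theta_h\colon I_v\to\Ff_{\ell^h}^\times$ is a fundamental character of any sufficiently divisible level $h$. This is Serre's tame inertia conjecture \cite[Th\'eor\`eme 1.2]{caruso}, applied at primes of good reduction which are unramified in $k$.
\end{enumerate}
We shall also use an elementary fact about integers $c_0,\dots,c_{h-1}$:
\begin{equation}\label{digits}
\text{if all }|c_i|\le\ell-2\text{ and }\textstyle\sum c_i\ell^i\equiv0\pmod{\ell^h-1},\text{ then all }c_i=0.
\end{equation}
Indeed, the sum has absolute value less than $\ell^h-1$, so it vanishes. Then $\ell\mid c_0$, so $c_0=0$, and so on.

\begin{lemm}\label{fieldM}
There is a finite Galois extension $M/K$ such that the following holds for almost all $\ell$. If the groups $I_v$, $v\mid\ell$, have trivial image in a quotient $Q$ of $\Gamma_\ell/\Gamma_\ell^+$, then $\Gal_K\to Q$ factors through $\Gal(M/K)$. In particular Theorem \ref{crit} applies to $(V_\ell)$.
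\end{lemm}

{\em Proof.} Suppose that no place in $T$ divides $\ell$. The group $Q$ is $J(n)$-Jordan by (F1). All $I_v$ with $v\notin T$ have trivial image in $Q$. By (I1), so have the $N$-th powers in $I_v$ for $v\in T$. Proposition \ref{finite} now provides $M$. For the last assertion take $Q=\Gal(F_\ell/K)$.\hfill$\Box$

\begin{prop}\label{abelian}
For almost all connected primes $\ell$, the group $\Gamma_\ell$ is generated by neat elements. In particular $\Gamma_\ell/\Gamma_\ell^+$ and $\Gal(F_\ell/K)$ are abelian.
\end{prop}

{\em Proof.} The neat elements generate a normal subgroup $\Gamma'\supset\Gamma_\ell^+$. Let $v\mid\ell$, and let $g\in I_v$ lift a topological generator of the tame quotient. Then $\theta_h(g)$ generates $\Ff_{\ell^h}^\times$. By (I2), a quotient of two eigenvalues of $g$ on $\ol V_\ell$ has the form $\theta_h(g)^{\sum c_i\ell^i}$ with $|c_i|\le2w$. If its $m$-th power is $1$ and $\ell\ge2mw+2$, then all $c_i$ vanish by \eqref{digits}. So the image of $g$ is neat. Wild inertia acts through an $\ell$-group, and hence $I_v$ maps into $\Gamma'$.

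By Lemma \ref{fieldM}, the map $\Gal_K\to\Gamma_\ell/\Gamma'$ factors through $\Gal(M/K)$. Apply Lemma \ref{lift} to $(V_\ell\otimes V_\ell^\vee)$ and the integer $m$. It shows that every element of $\Gal(M/K)$ has a lift with neat image in $\Gamma_\ell$. Thus $\Gamma'=\Gamma_\ell$, and Lemma \ref{neat} gives the rest.\hfill$\Box$

To bound the degree of $F_\ell$ we express (I2) through class field theory. Let $\ell$ be unramified in $k$, and let $\Phi$ be the set of ring homomorphisms $\OO_k\to\ol\Ff_\ell$. For $a\in\Zz^\Phi$ put $\|a\|=\max|a_\tau|$, and define a character of $(\OO_k/\ell)^\times$ by
$$[a](u)=\prod_{\tau\in\Phi}\tau(u)^{a_\tau}.$$
The permutation $\tau\mapsto\tau^\ell$ induces an automorphism $\varphi$ of $\Zz^\Phi$ of finite order, with $[\varphi a]=[a]^\ell$. Looking at one orbit at a time, one sees that the kernel of $a\mapsto[a]$ is $(\ell-\varphi)\Zz^\Phi$. By \eqref{digits}, this kernel contains no $a\neq0$ with $\|a\|\le\ell-2$.

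A character $\delta\colon\Gal_k\to\ol\Ff_\ell^\times$ {\em has type $a$} if the associated idele class character restricts to $[a]$ on $(\OO_k\otimes\Zz_\ell)^\times$. The cyclotomic character $\omega$ has type $\mathbf 1=(1,\dots,1)$.

For almost all $\ell$, the determinant $\delta$ of any simple constituent of the $\Gamma_\ell$-module $\ol V_\ell\otimes\ol\Ff_\ell$ has a unique type $a$ with
\begin{equation}\label{type}
\|a\|\le nw.
\end{equation}
To see this, let $v\mid\ell$ have residue degree $f$. By (I2) we have $\delta|I_v=\theta_h^{\sum c_i\ell^i}$ with $|c_i|\le nw$ and $f\mid h$. Since $\delta$ extends to the decomposition group, $\delta^{\ell^f}=\delta$ on $I_v$. So the $c_i$ have period $f$ by \eqref{digits}, and we may take $h=f$. Under local reciprocity the fundamental characters of level $f$ correspond to the embeddings of the residue field (cf. \cite[\S1]{serre72}). This gives \eqref{type}.

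\begin{prop}\label{degree}
Put $U_\ell:=V_\ell\oplus\Qq_\ell(1)$ and $r:=\lfloor n/2\rfloor$. For almost all connected primes $\ell$ of $(U_\ell)$, the field $F_\ell$ attached to $U_\ell$ satisfies
$$[F_\ell:K]\le(2n+2)^{n+1}\,(r+1)!\,(nw)^r.$$
\end{prop}

{\em Proof.} In this proof $\Gamma_\ell$ and $M$ refer to $(U_\ell)$, and $\ell$ is a sufficiently large connected prime. Let $\delta_1,\dots,\delta_s$ be the determinants of the simple constituents of $\ol U_\ell\otimes\ol\Ff_\ell$, and let $a_1,\dots,a_s$ be their types as in \eqref{type}. Let $\Delta$ be the group of characters of $\Gamma_\ell$ generated by the $\delta_i$. Let $\Lambda\subset\Zz^\Phi$ be the subgroup generated by the $a_i$, and put $\Lambda':=\Qq\Lambda\cap\Zz^\Phi$.

{\bf Claim.} {\em The assignment $a_i\mapsto\delta_i$ extends to a homomorphism $\pi\colon\Lambda\to\Delta$.}

The relations $\sum b_ia_i=0$ form a subgroup of $\Zz^s$ defined by linear equations with coefficients bounded by $nw$, and $s\le n+1$. There are only finitely many such subgroups. So the relations are generated by those with $\sum|b_i|\le B$, where $B$ depends only on $n$ and $w$. For such a relation put $\epsilon:=\prod\delta_i^{b_i}$. This character has type $0$, so it is trivial on $I_v$ for all $v\mid\ell$. By Lemma \ref{fieldM} it factors through $\Gal(M/K)$. On the other hand, for every $\sigma\in\Gal_K$ the value $\epsilon(\sigma)$ is an eigenvalue of $\sigma$ on the reduction of
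$$(\Qq_\ell\oplus U_\ell\oplus U_\ell^\vee)^{\otimes(n+1)B}.$$
Apply Lemma \ref{lift} to this family and the integer $[M:K]$. It shows that every element of $\Gal(M/K)$ has a lift $\sigma$ with $\epsilon(\sigma)=1$. Hence $\epsilon=1$, and the claim follows.

As $\ol U_\ell$ is defined over $\Ff_\ell$, each $\delta_i^\ell$ is some $\delta_{i'}$. By uniqueness of types, $a_{i'}=\varphi a_i$. Thus $\Lambda$ and $\Lambda'$ are stable under $\varphi$, and $\pi$ kills $(\ell-\varphi)\Lambda$. The character $\pi(a)$ has type $a$. If it factors through $\Gal(F_\ell/K)$, then $[a]=1$, so $a\in\Lambda\cap(\ell-\varphi)\Zz^\Phi$. Since $\varphi$ has finite order, $\ell-\varphi$ is injective on the torsion free group $\Zz^\Phi/\Lambda'$. Hence $a\in(\ell-\varphi)\Lambda'$. So the number of elements of $\Delta$ which factor through $\Gal(F_\ell/K)$ is at most
$$[(\ell-\varphi)\Lambda':(\ell-\varphi)\Lambda]=[\Lambda':\Lambda].$$
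By Proposition \ref{abelian} and Lemma \ref{neat} b), it follows that
$$[F_\ell:K]\le(2n+2)^{n+1}\,[\Lambda':\Lambda].$$

It remains to bound this index. We have $\mathbf 1\in\Lambda$. By (G3), the map $A\mapsto A^*:=A^\vee(-j)$ is an involution on the isomorphism classes of simple constituents of $\ol V_{\ell,j}\otimes\ol\Ff_\ell$. We have $\det A\cdot\det A^*=\omega^{-j\dim A}$ with $|j|\le2w$. By \eqref{digits}, the types of the two determinants satisfy $a+a^*=-j(\dim A)\mathbf 1$. If $A\cong A^*$, this forces $a\in\Zz\mathbf 1$. There are at most $r$ pairs with $A\not\cong A^*$. Hence $\Lambda$ is generated by $\mathbf 1$ and at most $r$ vectors of norm at most $nw$. Choose among these a basis of $\Qq\Lambda$ which contains $\mathbf 1$. The index of its $\Zz$-span in $\Lambda'$ is the greatest common divisor of the maximal minors of its matrix. Each minor has absolute value at most $(r+1)!\,(nw)^r$.\hfill$\Box$

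The integer $N$ in (I1) depends on the family. For Theorem \ref{main2} we need a substitute which depends only on the rank and on $k$.

\begin{prop}\label{inertia}
Assume that $(V_\ell)$ is also compatible on $S$. There is an integer $N_0\geq1$, depending only on $n$ and $[k:\Qq]$, with the following property. For almost all connected primes $\ell$, all $v\in T$ and all $\sigma\in I_v$, the image of $\sigma^{N_0}$ lies in $\Gamma_\ell^+$.
\end{prop}

{\em Proof.} Let $N$ be as in (I1), and consider the finite group $\mathcal U:=\prod_{v\in T}\OO_v^\times/(\OO_v^\times)^N$. Every ray class contains infinitely many primes. So for each $u\in\mathcal U$ we can choose a totally positive $\alpha_u\in\OO_k$ of class $u$ which generates a prime ideal $\mf p_u\notin T$. Let $Q_u$ be the characteristic polynomial of $\Fr_{\mf p_u}$ on $V_\ell$, for $\ell$ prime to $\mf p_u$. It is rational of degree $n$ and independent of $\ell$.

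Let $\ell$ be large. Let $\delta$ be the determinant of a simple constituent of $\ol V_\ell\otimes\ol\Ff_\ell$, with type $a$ as in \eqref{type}. By (I1), its idele class character induces a character $\delta_T$ of $\mathcal U$. The reciprocity law for $\alpha_u$ reads
$$\delta_T(u)\cdot[a](\alpha_u)\cdot\delta(\Fr_{\mf p_u})=1.$$
So $\delta_T(u)^{-1}$ is the reduction, at a place of $\ol\Qq$ above $\ell$, of a number
$$\beta=\lambda\prod_{\tau\colon k\to\ol\Qq}\tau(\alpha_u)^{a_\tau},$$
where $\lambda$ is a product of at most $n$ roots of $Q_u$ and $|a_\tau|\le nw$. These numbers $\beta$ form a finite set which does not depend on $\ell$. Each has degree at most $n!\,[k:\Qq]!$ over $\Qq$. Since $\delta_T(u)^N=1$, the number $\beta^N-1$ reduces to zero. For large $\ell$ this implies $\beta^N=1$. So $\beta$ is a root of unity of degree at most $n!\,[k:\Qq]!$, and its order divides an integer $N_1$ depending only on $n$ and $[k:\Qq]$.

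Thus $\delta(\sigma^{N_1})=1$ for every such $\delta$ and every $\sigma\in I_v$, $v\in T$. By Proposition \ref{abelian} and Lemma \ref{neat} b), we can take $N_0=N_1\cdot((2n)^n)!$.\hfill$\Box$

\section{Proof of the main theorems}

{\em Proof of Theorem \ref{main1}.} We may assume that the rank is $n\ge1$. Write the family as $(V_\ell(d))$, where $(V_\ell)$ is geometric of level $q+1$ by Proposition \ref{cohgeom}. By Lemma \ref{fieldM}, Theorem \ref{crit} applies to every geometric family over every finite extension of $K$. This gives the first two assertions of b).

By Lemma \ref{conn} b) there are only finitely many fields $K_\ell^\conn$. So for almost all $\ell$ the field $K_\ell^\conn$ equals $K_p^\conn$ for infinitely many $p$. It then lies in $D_\ell$ and in $K^\conn$. Let $K'$ be one of these finitely many fields. The entanglement field at $\ell$ of the family restricted to $\Gal_{K'}$ contains $D_\ell$. By Theorem \ref{crit} a) and Proposition \ref{abelian}, it is abelian over $K'$ for almost all $\ell$ with $K_\ell^\conn=K'$. Hence $D_\ell/K_\ell^\conn$ is abelian for almost all $\ell$.

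The representations $U_\ell=V_\ell\oplus\Qq_\ell(1)$ and $V_\ell(d)\oplus\Qq_\ell(1)$ have the same kernel, and their monodromy groups become connected over the same field $K''_\ell$. By Lemma \ref{conn} there are only finitely many fields $K_\ell''$, and $[K''_\ell:K_\ell^\conn]\le2$. The entanglement field at $\ell$ of the family $(U_p)$ over $K_\ell''$ contains $D_\ell$. Apply Theorem \ref{crit} a) and Proposition \ref{degree} over each of the fields $K''_\ell$. For almost all $\ell$ we get
$$[D_\ell:K_\ell^\conn]\le2\,(2n+2)^{n+1}\,(r+1)!\,n^r\,(q+1)^r,\qquad r=\lfloor n/2\rfloor.$$
Since $(r+1)!\,n^r\le(n+1)^n$, part a) follows. The last assertion of b) follows from a), because $K^\op$ is generated by the $D_\ell$ with $\ell$ large.\hfill$\Box$

{\em Proof of Theorem \ref{main2}.} By Proposition \ref{cohgeom}, all families in question are geometric with the model $S$ and compatible on $S$.

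a) The field cut out by $\ol V_3$ and $\ol V_5$ is unramified along $S[1/15]$ and has degree at most $|\GL_n(\Zz/15)|$. By Corollary \ref{small}, the compositum $K'$ of these fields, taken over all our families, is finite over $K$. The normalization $S'$ of $S[1/15]$ in $K'$ is a model of $K'$. Fix a base point $(P,T)$ of $S'$. By Lemma \ref{conn} a), over $K'$ every prime is connected for each of our families. Let $N_0$ be a common multiple of the integers of Proposition \ref{inertia} for the ranks $1,\dots,n$. Let $E/K'$ be the extension given by Proposition \ref{finite} for $S'$, $(P,T)$, $N=N_0$ and $J=1$. It has been chosen in terms of $S$ and $n$ alone.

Consider one of our families, and form the fields $F_\ell$ over $K'$ with respect to $S'$. The groups $I_v$ with $v\notin T$ act trivially on $F_\ell$. For almost all $\ell$, the extension $F_\ell/K'$ is abelian by Proposition \ref{abelian}, and the $N_0$-th powers in $I_v$, $v\in T$, act trivially on it by Proposition \ref{inertia}. So $F_\ell\subset E$ for almost all $\ell$. By Theorem \ref{crit} the family is open over $E$.

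b) We first recall the argument of Faltings (cf. \cite[\S3]{bourbaki}) which shows that the families with $d=0$ and $q\le q_0$ have only finitely many semisimplifications $(V_\ell^\sss)$. By Corollary \ref{small} and Chebotarev's theorem, there is a finite set $\mathcal X$ of closed points of $S[1/2]$ whose Frobenius classes cover every quotient of $\pi_1(S[1/2])$ of order at most $2^{2n^2}$. Given two of our families, let $R$ be the $\Zz_2$-span of the image of $\Gal_K$ in $\mathrm{End}(V_2)\times\mathrm{End}(V_2')$. Then $|R/2R|\le2^{2n^2}$. By Nakayama's lemma the Frobenius classes of $\mathcal X$ span $R$. So the traces at $\mathcal X$ determine $V_2^\sss$, and by compatibility they determine all $V_\ell^\sss$. By \cite{weil} the trace at $x$ is an integer of absolute value at most $n\,|k(x)|^{q_0/2}$. This proves the finiteness.

Let $U_\ell$ be the direct sum of $\Qq_\ell(1)$ and of one family for each of these semisimplifications. The family $(U_\ell)$ is geometric with the model $S$. Let $L_\ell$ be the field cut out by $\ol U_\ell$. Let $\Omega_\ell$ be the maximal pro-$\ell$ extension of $L_\ell$ which is unramified along $S[1/\ell]$. It is Galois over $K$. The family $(\Omega_\ell)$ satisfies the standing assumptions of Section \ref{seccrit}, and it has the same fields $F_\ell\subset L_\ell$ as $(U_\ell)$. By Lemma \ref{fieldM} and Theorem \ref{crit} it is open over a finite extension of $K$. Hence it is independent over a finite extension $E'$, which means that the fields $E'\Omega_\ell$ are linearly disjoint over $E'$.

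For any of our families of degree at most $q_0$, with any twist, $\Gal_{L_\ell}$ acts trivially on $\ol V_\ell$. So it acts on $V_\ell$ through a pro-$\ell$ group, and $K_\ell\subset\Omega_\ell$. Thus $\mathcal K_\ell\subset\Omega_\ell$, and b) follows.\hfill$\Box$

\appendix
\section{Abelian varieties with complex multiplication}

This appendix contains the proof of Theorem \ref{main3}. We use the following facts (cf. \cite[Chapter II]{silverman}). Let $k_i$ be an imaginary quadratic field with Hilbert class field $H_i$. There is an elliptic curve $E_i/H_i$ with complex multiplication by $\OO_{k_i}$. Let $L/H_i$ be finite and let $v$ be a prime of $L$ of good reduction. Then the Frobenius endomorphism of $E_i$ at $v$ is an element $\alpha_i(v)\in\OO_{k_i}$ which generates the ideal $N_{L/k_i}v$.

{\em Proof of Theorem \ref{main3} a).} By Nagell \cite{nagell}, infinitely many imaginary quadratic fields have class number divisible by $q$. Choose $r$ distinct ones, $k_1,\dots,k_r$. Their units are $\pm1$. Put $k=k_1\cdots k_r$ and $H=H_1\cdots H_r$. The group $\Gal(H/k)$ embeds in $\prod\Cl(k_i)$, and its image in each factor has index a power of $2$. The $2$-group $\Gal(k/\Qq)$ acts on the factors through distinct characters. Hence $\Gal(H/k)$ contains the whole $q$-primary part of the product. Choose subgroups $C_i\subset\Cl(k_i)$ of order $q$, and let $K$ be the fixed field of $\prod C_i$ in $H$. Then $[H:K]=q^r$, and $L_i:=KH_i$ is unramified and cyclic of degree $q$ over $K$. A prime $v$ of $K$ splits in $L_i$ if and only if $N_{K/k_i}v$ is principal.

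Let $A_i$ be the Weil restriction of $E_i$ from $L_i$ to $K$. Choose $a\in\OO_{k_i}$, $a\neq0$, such that $a/\bar a$ is not a root of unity. The endomorphism $a^*$ of $\Hrm^q(A_i)=\bigwedge^q\Hrm^1(A_i)$ is semisimple, with the distinct eigenvalues $a^j\bar a^{q-j}$, $0\le j\le q$. The eigenvalues $a^q$ and $\bar a^q$ are simple. The sum $V_{i,\ell}$ of their eigenspaces is cut out by a rational polynomial in $a^*$. So $V_\ell:=\bigoplus V_{i,\ell}\subset\Hrm^q(\prod A_i)$ is a pure family of rank $2r$ and degree $q$.

Let $\ell$ split completely in $k':=k(\mu_q)$, and let $\lambda\mid\ell$ be a prime of $k'$. Over $L_i$, the space $\Hrm^1(E_i)$ contains the $\lambda$-adic character with Frobenius values $\alpha_i(v')$. The determinant $\psi_i$ of the induced representation of $\Gal_K$ occurs in $V_{i,\ell}$. As $q$ is odd, its value at almost every prime $v$ of $K$ is
$$\beta_i(v):=\prod_{v'\mid v}\alpha_i(v'),\qquad\text{a generator of }(N_{K/k_i}v)^q.$$
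If $v$ splits in $L_i$, then $\beta_i(v)$ is a $q$-th power in $k_i$. By Chebotarev's theorem, the character $(\psi_i\bmod\lambda)^{(\ell-1)/q}$ therefore factors through $\Gal(L_i/K)$.

Fix for each $i$ a prime $v_i$ of good reduction which is inert in $L_i$. Then $\beta_i(v_i)$ is not a $q$-th power in $k_i$. It is not a $q$-th power in $k'$ either, since $q\nmid[k':k_i]$. The Galois group of the Kummer extension of $k'$ generated by the $q$-th roots of the $\beta_i(v_i)$ is an $\Ff_q$-vector space. It is not a union of $r<q$ proper subspaces. So there are infinitely many $\lambda$ of degree one modulo which none of the $\beta_i(v_i)$ is a $q$-th power. For these $\lambda$ all $r$ characters above are nontrivial, so $H\subset K_\ell$. As this happens for infinitely many $\ell$, we have $H\subset D_\ell$ for all of them.\hfill$\Box$

{\em Proof of Theorem \ref{main3} b).} Choose pairwise coprime odd fundamental discriminants $d_1,d_2,d_3<-4$ such that $d_1$ has exactly $t$ prime factors. Put $d_4=d_1d_2d_3$ and $k_i=\Qq(\sqrt{d_i})$, and let $h_i$ be the class number of $k_i$. The field $k=k_1k_2k_3$ has degree $8$, and $k_1,\dots,k_4$ are its imaginary quadratic subfields. We take
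$$K=H_1H_2H_3H_4,\qquad A=E_1\times E_2\times E_3\times E_4.$$
Let $\iota\in\Gal(k/\Qq)$ be complex conjugation. The number of fields $k_i$ fixed by $\sigma\in\Gal(k/\Qq)$ is $4$ if $\sigma=1$, is $0$ if $\sigma=\iota$, and is $2$ otherwise. In the group ring this says
\begin{equation}\label{norms}
\sum_{i=1}^4N_{k/k_i}=2\,(1-\iota+N_{k/\Qq}).
\end{equation}
Let $\Cl(k)^\iota$ be the group of ideal classes fixed by $\iota$. Let $M/k$ be the unramified abelian extension with group $\Cl(k)/\Cl(k)^\iota$.

{\bf Claim.} {\em The field $M$ is contained in $K^\op$.}

Let $\ell$ be a large prime which splits completely in $k$, and let $\lambda\mid\ell$ be a prime of $k$. Let $\psi_i\colon\Gal_K\to\Ff_\ell^\times$ give the action on $E_i[\lambda\cap k_i]$, and put $\chi_\lambda:=(\psi_1\psi_2\psi_3\psi_4)^{(\ell-1)/2}$. The curves $E_i$ are ordinary at every prime $v\mid\ell$ of $K$. On the inertia group at $v$, the character $\psi_i$ is cyclotomic if $v$ and $\lambda$ lie over the same prime of $k_i$, and trivial otherwise. By the count above, the first case occurs for an even number of $i$. So $\chi_\lambda$ is unramified above $\ell$, and it factors through $\Gal(F_\ell/K)$. By Theorem \ref{crit} it factors through $\Gal(K^\op/K)$ for almost all such $\lambda$.

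Now let $v$ be a prime of $K$ of good reduction which splits completely in $K^\op$. Put $\alpha=\prod_i\alpha_i(v)\in k$ and $\mf a=N_{K/k}v$. As $\chi_\lambda(\Fr_v)=1$, the element $\alpha$ is a square modulo almost all primes of $k$ of degree one. So it is a square in $k$. By \eqref{norms},
$$(\alpha)=(\mf a^{1-\iota}\,N_{k/\Qq}\mf a)^2.$$
Hence $\mf a^{1-\iota}$ is principal, and $v$ splits completely in $KM$. The claim follows from Chebotarev's theorem.

It remains to compare degrees. Let $k^+$ be the maximal real subfield of $k$. Each nontrivial inertia group of $k/\Qq$ at a finite prime fixes two of the fields $k_1,k_2,k_3$, so it does not contain $\iota$. Thus only the four infinite places ramify in $k/k^+$. The ambiguous class number formula \cite[Chapter 13, Lemma 4.1]{lang} gives
$$|\Cl(k)^\iota|\le\tfrac12\cdot2^4\,h(k^+).$$
The relative class number formula \cite[Chapter 3]{lang} reads $h(k)/h(k^+)=Q\,|\mu(k)|\prod_i(h_i/2)$ with $Q\in\{1,2\}$. Together these give
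$$[M:k]\ge h_1h_2h_3h_4/64.$$
On the other hand, the genus field of $k_1$ lies in both $H_1$ and $H_4$, and its compositum with $k$ has degree $2^{t-1}$ over $k$. Therefore $[K:k]\le h_1h_2h_3h_4/2^{t-1}$. By the claim,
$$[K^\op:K]\ge[M:k]/[K:k]\ge2^{t-7},$$
as asserted.\hfill$\Box$

\begin{thebibliography}{99}
\parskip0pt
\bibitem{berthelot} P. Berthelot, {\em Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A. J. de Jong)}, Ast\'erisque 241 (1997).
\bibitem{bgp} G. B\"ockle, W. Gajda, S. Petersen, {\em Independence of $\ell$-adic representations of geometric Galois groups}, J. reine angew. Math. 736 (2018).
\bibitem{bj} J. Brau, N. Jones, {\em Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{ct} A. Cadoret, A. Tamagawa, {\em On the geometric image of $\Ff_\ell$-linear representations of \'etale fundamental groups}, Int. Math. Res. Not. (2019).
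\bibitem{caruso} X. Caruso, {\em Conjecture de l'inertie mod\'er\'ee de Serre}, Invent. Math. 171 (2008).
\bibitem{dh} B. Dai, C. Y. Hui, {\em Comparison of component groups of $\ell$-adic and mod $\ell$ monodromy groups}, arXiv:2407.20907.
\bibitem{weil} P. Deligne, {\em La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974).
\bibitem{hodge} P. Deligne, {\em Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{bourbaki} P. Deligne, {\em Preuve des conjectures de Tate et de Shafarevitch (d'apr\`es G. Faltings)}, Ast\'erisque 121--122 (1985).
\bibitem{fulton} W. Fulton, {\em Intersection Theory}, second edition, Springer, 1998.
\bibitem{gp} W. Gajda, S. Petersen, {\em Independence of $\ell$-adic Galois representations over function fields}, Compositio Math. 149 (2013); arXiv:1103.2893.
\bibitem{gs} H. Gillet, C. Soul\'e, {\em Descent, motives and $K$-theory}, J. reine angew. Math. 478 (1996).
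\bibitem{hh} S. Harada, T. Hiranouchi, {\em Smallness of fundamental groups for arithmetic schemes}, J. Number Theory 129 (2009).
\bibitem{hui} C. Y. Hui, {\em $\ell$-independence for compatible systems of (mod $\ell$) representations}, Compositio Math. 151 (2015).
\bibitem{katzlang} N. Katz, S. Lang, {\em Finiteness theorems in geometric classfield theory}, Enseign. Math. 27 (1981).
\bibitem{katzlaumon} N. Katz, G. Laumon, {\em Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).
\bibitem{km} N. Katz, W. Messing, {\em Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).
\bibitem{lang} S. Lang, {\em Cyclotomic Fields I and II}, Springer, 1990.
\bibitem{lp} M. Larsen, R. Pink, {\em A connectedness criterion for $\ell$-adic Galois representations}, Israel J. Math. 97 (1997).
\bibitem{nagell} T. Nagell, {\em \"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg 1 (1922).
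\bibitem{nori} M. Nori, {\em On subgroups of $\GL_n(\Ff_p)$}, Invent. Math. 88 (1987).
\bibitem{petersen} S. Petersen, {\em Group theoretical independence of $\ell$-adic Galois representations}, arXiv:1701.04757.
\bibitem{ribet} K. Ribet, {\em Division fields of abelian varieties with complex multiplication}, M\'em. Soc. Math. France 2 (1980).
\bibitem{serre72} J.-P. Serre, {\em Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem{serre} J.-P. Serre, {\em Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013); arXiv:1006.2442.
\bibitem{silverman} J. Silverman, {\em Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.
\bibitem{steinberg} R. Steinberg, {\em Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem{wint} J.-P. Wintenberger, {\em D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. reine angew. Math. 553 (2002).
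\bibitem{zywina} D. Zywina, {\em An effective open image theorem for abelian varieties}, arXiv:1910.14171.
\end{thebibliography}

\end{document}
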